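\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\catI}{\mathcal I}
\newcommand{\catC}{\mathcal C}
\newcommand{\autA}{\mathcal A}
\newcommand{\Exp}{\mathcal E}
\newcommand{\objIn}{\mathsf{in}}
\newcommand{\objOut}{\mathsf{out}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ext}{\wedge^{r}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Quotients and Roots of Weighted Automata:\\
  Pisot's Conjectures over Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

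\begin{abstract}
  In this paper we ask when a pointwise quotient, or a pointwise root, of
  functions computed by weighted automata is again computed by a weighted
  automaton. Over a one-letter alphabet this is the subject of two
  conjectures of Pisot, proved by van der Poorten and by Zannier. We extend
  both theorems to all finite alphabets, and present the proof by treating an automaton as a
  functor and varying its target category.

  We prove three things.
  a) In characteristic zero, a quotient of rational series has a rational
  $d$-th root as soon as it has one on each set of words $uv^*u'$.
  b) The Hadamard quotient theorem and the $d$-th root theorem hold in
  non-commuting variables. For integer weights, the quotient or the root can
  be computed with integer weights.
  c) It is decidable whether one $\Z$-weighted automaton divides another on
  every word, whether all values of such an automaton are perfect $d$-th
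  powers, and whether a quotient of two $\Q$-weighted automata is rational.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Three classical theorems derive the structure of a linear recurrence sequence
from the arithmetic of its values. P\'olya's theorem describes the sequences
whose terms involve finitely many primes. The Hadamard quotient
theorem~\cite{vdP88,Rumely88} says that a quotient of two recurrences with
integer values is a recurrence. The root theorem~\cite{Zannier00} says that a
recurrence made of perfect $d$-th powers is the $d$-th power of a recurrence.
The last two were conjectured by Pisot. Linear recurrences are weighted
automata over one letter, so each statement raises a question about arbitrary
alphabets. For P\'olya's theorem this was a 1979 conjecture of
Reutenauer~\cite{Reutenauer79}, proved by Bell and Smertnig~\cite{BS21}. As
far as we know, the other two questions have remained open as soon as there
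are two letters.

In this paper we answer both positively. The one-letter theorems give a
recurrence on each set of words $uv^*u'$, but there are several obstacles to
assembling these into one automaton. Finitely many such sets do not cover all
words. The zeros of the denominator need not form a regular language. Roots
must also be chosen coherently: the series $(|w|_a-|w|_b)^2$ has a rational
square root, but its non-negative square root is not rational.

We use the language of Colcombet and Petri\c san~\cite{CP17}, for whom an automaton is a
functor, and for whom reachable parts and minimal automata come from
factorizing canonical morphisms in whichever target category is at hand.
Division and root extraction are not linear, so we change the target. We first
take the reachable part of the given automaton among algebraic sets. We then
pass to fields of algebraic functions, where the equation $gh^d=f$ can be
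solved. Finally we return to vector spaces, and show that only a
finite-dimensional part of the resulting automaton is ever used.

The main technical result is a transfer principle
(Theorem~\ref{thm:transfer}): the equation $gh^d=f$ has a rational solution if
and only if it has one on every set $uv^*u'$. No number theory is involved at
this stage. The finiteness of the dimension comes from the Zariski density of
finitely many pumping families (Theorem~\ref{thm:density}).

In Section~\ref{sec:pisot} we combine this principle with the one-letter
theorems, used as black boxes, and obtain Pisot's conjectures over all
alphabets (Theorem~\ref{thm:pisot}). A further construction, which changes the
input category, produces integer weights. In particular, if $f$ and $g$ are
$\Z$-rational and $g(w)$ divides $f(w)$ for all $w$, then $f=gh$ for a
$\Z$-rational series $h$. Pointwise divisibility of weighted automata is
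therefore decidable (Corollary~\ref{cor:decide}), whereas pointwise inequality
is well known to be undecidable.

\subparagraph*{Related work.}

The closest result is the theorem of Bell and Smertnig~\cite{BS21}, which
characterizes the rational series whose pointwise inverse is rational, and
yields the case $f=1$ of the quotient theorem. From that paper we take the
idea of using the irreducible components of a reachability set as control
states. It is applied there to finite unions of subspaces, which also appear
in~\cite{CP17glued}, and it is made effective in~\cite{BS23}.

The one-letter theorems have been strengthened by Corvaja and
Zannier~\cite{CZ02} for quotients, and by Ferretti and Zannier~\cite{FZ07} for
monic equations. Corvaja~\cite{Corvaja07} extends the root theorem to a
Hilbert irreducibility theorem for linear algebraic groups. That setting
involves only invertible matrices. Quotients of rational series also arise as
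the behaviours of two-way weighted automata~\cite{DL18}.

Our proof of Theorem~\ref{thm:density} adapts known techniques. The group case
follows Derksen, Jeandel and Koiran~\cite{DJK05}. The induction on rank and
the use of exterior powers follow Hrushovski, Ouaknine, Pouly and
Worrell~\cite{HOPW18}, and the cutting into stable factors is close
to~\cite{ANSW25}.

\section{Weighted Automata as Functors}
\label{sec:functors}

We start from the usual notion. Fix a finite alphabet $A$. A \emph{weighted
automaton} over a commutative ring $K$ consists of a row vector
$x_\varepsilon\in K^D$, a monoid morphism $\mu\colon A^*\to M_D(K)$, and a
column vector $y$. We write $x_w=x_\varepsilon\mu(w)$. The automaton computes
the \emph{series} $f(w)=x_wy$, and such series are called
\emph{$K$-rational}. Over one letter they are the linear recurrence sequences.
We write $\supp f$ for the set of words on which $f$ is non-zero, and $1_L$
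for the characteristic series of a language $L$. All products of series in
this paper are pointwise.

We use the following standard facts~\cite{BR11}. Rational series are
effectively closed under sums and products, and $1_L$ is rational when $L$ is
regular. Finitely many rational series can be computed with the same
$x_\varepsilon$ and $\mu$. Equality of $\Q$-rational series is decidable. A
series that is rational over a field and has its values in a subfield is
rational over that subfield, and a $\Q$-rational series with integer values is
$\Z$-rational.

As explained in~\cite{CP17}, a weighted automaton over a field is a functor to
vector spaces from the free category on the graph
\[
\begin{tikzcd}
  \objIn\arrow[r,"\triangleright"] &
  \mathsf{states}\arrow[loop above,"a"]\arrow[r,"\triangleleft"] &
  \objOut\,.
\end{tikzcd}
\]
Its minimal automaton is the image of the morphism from the initial automaton
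to the final one, that is, the span of the functions $v\mapsto f(uv)$. We
shall need to replace the middle object by a finite graph.

\begin{definition}[controls and automata over them]
  A \emph{control} is a finite graph with edges labelled in $A$, and with
  initial and final vertices, in which every word labels exactly one path from
  an initial to a final vertex. Add objects $\objIn$ and $\objOut$, an edge
  $\triangleright\colon\objIn\to q$ for each initial $q$, and an edge
  $\triangleleft\colon q\to\objOut$ for each final $q$. The free category
  $\catI$ on the resulting graph is the \emph{input category} of the control.
  A \emph{$\catC$-automaton} is a functor, covariant or contravariant, from
  $\catI$ to a category $\catC$.
\end{definition}

A complete deterministic automaton with all states final is a control. For
every control, the arrows from $\objIn$ to $\objOut$ correspond bijectively to
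words. Hence an automaton in vector spaces that sends $\objIn$ and $\objOut$
to $K$ defines a series. If all its spaces have finite dimension, this series
is rational: take the direct sum over the vertices, and transpose in the
contravariant case.

\subsection{Automata with partial linear maps}

Let $K$ be a field, and let $\Par$ be the category whose objects are
$K$-vector spaces and whose arrows are linear maps defined on a subspace.
Consider a contravariant $\Par$-automaton $\autA$ that sends $\objIn$ and
$\objOut$ to $K$. The \emph{computation} of a word starts from
$1\in\autA(\objOut)$ and follows the path of the word backwards. If all the
steps are defined, it ends with a \emph{value} in $\autA(\objIn)=K$.

\begin{lemma}
  \label{lem:completion}
  Let $S$ be a set of words whose computations in $\autA$ are defined. Assume
  that, for each vertex $q$, the vectors met at $q$ in these computations lie
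  in a finite-dimensional subspace $U_q$. Then some rational series agrees on
  $S$ with the values of $\autA$.
\end{lemma}

\begin{proof}
  Put $U_\objIn=U_\objOut=K$. For an edge $e\colon q\to q'$, including the
  edges $\triangleright$ and $\triangleleft$, the vectors of $U_{q'}$ on which
  $\autA(e)$ is defined with a value in $U_q$ form a subspace. Restrict
  $\autA(e)$ to this subspace, and extend it arbitrarily to a linear map
  $U_{q'}\to U_q$. Since $\catI$ is free, these maps form a functor to
  finite-dimensional vector spaces. The computations of the words of $S$ are
  unchanged.
\end{proof}

\subsection{Reachability in algebraic sets}
\label{sec:reach}

From now on $\Omega$ is an algebraically closed field of characteristic zero,
and topological terms refer to the Zariski topology. Given $x_\varepsilon$ and
$\mu$ over $\Omega$, the substitutions $x\mapsto x\mu(a)$ act on the algebra
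of polynomials on $\Omega^D$. Factorizing the morphism
$P\mapsto(P(x_w))_{w\in A^*}$ from this algebra to $\Omega^{A^*}$ gives the
coordinate ring of
\[
X=\overline{\{x_w\mid w\in A^*\}}\,.
\]
Thus $X$ is the reachable part of the automaton when its target category is
that of algebraic sets. It carries a control.

\begin{lemma}
  \label{lem:components}
  Let $(X_q)_{q\in Q}$ be the irreducible components of $X$. There is a
  complete deterministic automaton $(Q,q_0,\delta)$ with
  $x_\varepsilon\in X_{q_0}$ and $X_q\mu(a)\subseteq X_{\delta(q,a)}$ for all
  $q$ and $a$. The vectors $x_w$ that lie in $X_q$ are dense in $X_q$.
\end{lemma}

\begin{proof}
  By continuity $X\mu(a)\subseteq X$. The set $X_q\mu(a)$ is irreducible, so
  it lies in some component, which we choose as $\delta(q,a)$. For the last
  claim, removing the other components from $X$ leaves an open subset of $X$
  that is dense in $X_q$, and the vectors $x_w$ are dense in this open set.
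\end{proof}

\begin{corollary}
  \label{cor:partition}
  For $\Omega$-rational series $h_1,\dots,h_s$, there is a partition of $A^*$
  into finitely many regular languages with the following property. If a
  product of polynomials vanishes at $(h_1(w),\dots,h_s(w))$ for all $w$, then
  on each class one of the factors vanishes identically.
\end{corollary}

\begin{proof}
  Compute all the $h_i$ with the same $x_\varepsilon$ and $\mu$, and classify
  the words $w$ by $q=\delta(q_0,w)$, so that $x_w\in X_q$. The product
  defines a polynomial function that vanishes on $X$, and $X_q$ is
  irreducible.
\end{proof}

\section{Pumping Families}
\label{sec:pumping}

A \emph{pumping family} is a family of words
\[
w(\bar n)=u_0\,v_1^{n_1}\,u_1\cdots v_k^{n_k}\,u_k\qquad(\bar n\in\N^k),
\]
where $k\geq0$. In this section we show that, up to closure, finitely many of
them account for all words.

\begin{theorem}
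  \label{thm:density}
  For every morphism $\mu\colon A^*\to M_D(\Omega)$, there is a finite union
  $B$ of pumping families such that $\mu(A^*)\subseteq\overline{\mu(B)}$.
\end{theorem}

Write $M=\mu(A^*)$. Call a set of matrices \emph{flat} if it is contained in
$\overline{\mu(B)}$ for some finite union $B$ of pumping families. Finite
subsets of $M$ are flat. Flat sets are closed under subsets, closures, finite
unions and products. We have to show that $M$ is flat, and we begin with its
groups.

\subsection{The groups}

A matrix $s$ is \emph{stable} if $s$ and $s^2$ have the same rank $r$. The
matrices with the same row space and the same column space as $s$ then form a
group $\GL(s)$ under multiplication. After a change of basis it is
$\GL_r(\Omega)$, padded with zeros. Recall that a non-empty closed
subsemigroup of an algebraic group is a subgroup~\cite{DJK05}. For a stable
$s\in M$, the closure $G_s$ of $M\cap\GL(s)$ in $\GL(s)$ is therefore an
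algebraic group.

\begin{lemma}
  \label{lem:groups}
  For every stable non-zero $s\in M$, the group $G_s$ is flat.
\end{lemma}

\begin{proof}
  Let $\Gamma=M\cap\GL(s)$, and let $e$ be the unit of $G_s$. For
  $\gamma\in\Gamma$, the closure $C_\gamma$ of $\{\gamma^n\mid n\geq1\}$ in
  $G_s$ is a flat subgroup. In particular $\{e\}$ is flat. Among the closed
  irreducible flat subsets of $G_s$ that contain $e$, choose one, $N$, of
  maximal dimension. If $N'$ is another such set, then so is the closure of
  $NN'$, which contains both $N$ and $N'$. Hence $NN'\subseteq N$ and
  $N'\subseteq N$.

  It follows that $N$ is a subgroup, and that for $\gamma\in\Gamma$ it
  contains both $\gamma N\gamma^{-1}$ and the identity component of
  $C_\gamma$. Since $\Gamma$ is dense, $N$ is normal in $G_s$. Moreover, every
  element of $\Gamma$ has finite order modulo $N$.

  Choose a rational representation $\rho\colon G_s\to\GL_m(\Omega)$ with
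  kernel $N$~\cite[\S11.5]{Humphreys75}. The morphism $\mu$ and the
  representation $\rho$ are defined by finitely many coefficients, so
  $\rho(\Gamma)\subseteq\GL_m(K)$ for a finitely generated field $K$. Only
  finitely many roots of unity have degree at most $m$ over $K$, and matrices
  of finite order are diagonalizable. So there is $t\geq 1$ with
  $\rho(\gamma)^t=1$ for all $\gamma\in\Gamma$, and by density for all
  $\gamma\in G_s$. In characteristic zero an algebraic group of finite
  exponent is finite, because the $t$-th power map has differential
  $t\cdot\mathrm{id}$ at the unit. Thus $N$ has finite index. Its cosets are
  open, so each of them meets $\Gamma$, and $G_s$ is a finite union of flat
  sets $\gamma N$.
\end{proof}

\subsection{The monoid}

We prove by descending induction on $r\geq1$ that the matrices of $M$ of rank
at least $r$ form a flat set. This suffices, since the only other possible
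element of $M$ is $0$. For $r>D$ the set is empty. Let $1\leq r\leq D$, let
$P'$ be the flat set consisting of the identity and the matrices of $M$ of
rank greater than $r$, and put $P=P'\mu(A)$.

If $p$ has rank $r$, its $r$-th exterior power has rank one. We write
$\ext p=\alpha(p)\beta(p)$, with a column $\alpha(p)$ and a row $\beta(p)$ of
length $\binom Dr$. Up to scalars, $\alpha(p)$ depends only on the column
space of $p$, and $\beta(p)$ only on its row space. A product $pq$ of two
matrices of rank $r$ has rank $r$ exactly when $\beta(p)\alpha(q)\neq0$. In
that case it has the column space of $p$ and the row space of $q$.

\begin{lemma}
  \label{lem:stable}
  The stable products $p_1\cdots p_m$ of rank $r$, with $m\geq1$ and with all
  $p_i\in P$ of rank $r$, form a flat set.
\end{lemma}

\begin{proof}
  Choose a finite set $Z\subseteq M$ such that $\ext Z$ and $\ext M$ have the
  same linear span. In the same way, choose a finite set $T$ of stable
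  matrices of $M$ of rank $r$ whose exterior powers span those of all such
  matrices.

  Let $s=p_1\cdots p_m$ be as in the statement, and put $p=p_1$ and $q=p_m$.
  Stability gives $\tr(\ext s\cdot\ext s)\neq0$. By linearity there is
  $t\in T$ with
  \[
  \tr(\ext s\cdot\ext t)=\beta(s)\alpha(t)\cdot\beta(t)\alpha(s)\neq0\,.
  \]
  So $st$, $ts$, $tst$, $tp$ and $qt$ all have rank $r$. Since $st\in pMt$ and
  $ts\in tMq$, linearity also gives $z,z'\in Z$ such that $pzt$ and $tz'q$
  have rank $r$. The three matrices $tpzt$, $tst$ and $tz'qt$ then have rank
  $r$, so they belong to $M\cap\GL(t)$. Set
  \[
  \gamma=(tpzt)^{-1}\,(tst)\,(tz'qt)^{-1}\in G_t
  \qquad\text{and}\qquad
  \Delta=s-pzt\,\gamma\,tz'q\,.
  \]
  Then $t\Delta t=0$. The columns of $\Delta$ lie in the column space of $p$,
  on which left multiplication by $t$ is injective. Its rows lie in the row
  space of $q$, on which right multiplication by $t$ is injective. Hence
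  $\Delta=0$, and $s\in PZtG_ttZP$. This set is flat by
  Lemma~\ref{lem:groups}, and $T$ is finite.
\end{proof}

Now let $\mu(w)$ have rank $r$. Repeatedly remove from $w$ its shortest
non-empty prefix whose matrix has rank $r$. This gives
$\mu(w)=p_1\cdots p_m\,p'$, where $p_i\in P$, $p'\in P'$, and every product
$p_i\cdots p_j$ has rank $r$.

We cut $p_1\cdots p_m$ into segments from left to right. A segment that starts
at $i$ ends at the largest $j\geq i$ for which $p_i\cdots p_j$ is stable, or
at $i$ if there is no such $j$. Let $s_1,\dots,s_\ell$ be the products of the
segments. Each lies in $P$ or in the flat set of Lemma~\ref{lem:stable}. We
have $\beta(s_i)\alpha(s_{i+1})\neq0$. For $j>i$ the product $s_i\cdots s_j$
is not stable, so $\beta(s_j)\alpha(s_i)=0$. The matrix
\[
\bigl(\beta(s_{2i-1})\,\alpha(s_{2j})\bigr)_{1\leq i,j\leq\lfloor\ell/2\rfloor}
\]
is thus triangular with non-zero diagonal. Its rank is at most $\binom Dr$, so
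$\ell\leq2\binom Dr+1$. Therefore $\mu(w)$ is a product of boundedly many
elements of fixed flat sets. The induction step follows, and with it
Theorem~\ref{thm:density}.

\section{From one letter to arbitrary alphabets}
\label{sec:transfer}

Fix $d\geq1$. Given series $f$ and $g$, we call $h$ a \emph{$d$-th root of
$f/g$} if $g(w)h(w)^d=f(w)$ for all $w\in\supp g$. For $d=1$, this means that
$h$ extends the partial function $f/g$.

\begin{theorem}[Transfer principle]
  \label{thm:transfer}
  For $\Omega$-rational series $f$ and $g$, the following are equivalent.
  \begin{enumerate}
  \item The quotient $f/g$ has an $\Omega$-rational $d$-th root.
  \item For all words $u,v,u'$, the quotient of the sequences
    $n\mapsto f(uv^nu')$ and $n\mapsto g(uv^nu')$ has a $d$-th root that is a
    linear recurrence sequence over $\Omega$.
  \end{enumerate}
\end{theorem}

The first condition clearly implies the second. For the converse we apply
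Lemma~\ref{lem:completion}, which requires
\begin{enumerate}
\item a bound on the solutions of $GH^d=F$ in exponential polynomials,
\item the existence of such a solution on each component $X_q$, and
\item a $\Par$-automaton that carries solutions from one component to another.
\end{enumerate}
These are supplied in Sections~\ref{sec:exppoly}, \ref{sec:several}
and~\ref{sec:places}, in this order.

\subsection{Exponential polynomials}
\label{sec:exppoly}

The roots of unity form a divisible subgroup of $\Omega^*$, hence a direct
factor. We fix a complement $V$. It is torsion-free, and it can be chosen to
contain any given torsion-free subgroup. Let $\Exp_k$ be the algebra of
functions $\N^k\to\Omega$ spanned by
\[
\bar n\mapsto n_1^{e_1}\cdots n_k^{e_k}\,\lambda_1^{n_1}\cdots\lambda_k^{n_k}
\qquad(\bar e\in\N^k,\ \bar\lambda\in V^k).
\]
It is classical that these functions are linearly independent. For $k=1$ they
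remain so on the large multiples of any $N\geq1$, since
$\lambda\mapsto\lambda^N$ is injective on $V$. Thus $\Exp_k$ is the group
algebra $\Omega[t_1,\dots,t_k][V^k]$, and
$\Exp_k=\Exp_{k-1}\otimes\Exp_1$. All tensor products are over $\Omega$. The
algebra $\Exp_k$ is the directed union of the Laurent polynomial rings
$\Omega[\bar t\,][\Lambda]$, for $\Lambda\subseteq V^k$ finitely generated, so
it is an integral domain. Recall also that a tensor product of integral
domains over an algebraically closed field is an integral domain.

A pair $(F,G)$ of elements of $\Exp_k$ is \emph{solvable} if $G=0$ or
$GH^d=F$ for some $H\in\Exp_k$.

\begin{lemma}
  \label{lem:line}
  Let $F,G\in\Exp_1$. If $F/G$ has a $d$-th root that is a linear recurrence
  sequence, then $(F,G)$ is solvable.
\end{lemma}

\begin{proof}
  For large $n$ the root is a sum of terms $P_i(n)(\zeta_i\lambda_i)^n$, with
  polynomials $P_i$, roots of unity $\zeta_i$, and $\lambda_i\in V$. On the
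  large multiples of a suitable $N$ it agrees with
  $H(n)=\sum_iP_i(n)\lambda_i^n$. The element $G(GH^d-F)$ of $\Exp_1$ vanishes
  there, so it is zero.
\end{proof}

\begin{lemma}
  \label{lem:uniform}
  For every finite-dimensional subspace $W$ of $\Exp_k$, there is a
  finite-dimensional subspace $U\neq0$ of $\Exp_k$ that contains every
  $H\in\Exp_k$ satisfying $GH^d=F$ for some $F,G\in W$ with $G\neq0$.
\end{lemma}

\begin{proof}
  Choose a finitely generated $\Lambda\subseteq V^k$ with
  $W\subseteq\Omega[\bar t\,][\Lambda]$, and let $H\neq0$ be as in the
  statement. A character $\chi\colon V^k\to\Omega^*$ that is trivial on
  $\Lambda$ defines an automorphism of $\Exp_k$, which multiplies each
  $\bar\lambda$ by $\chi(\bar\lambda)$. It fixes $F$ and $G$, so it multiplies
  $H$ by a $d$-th root of unity. Hence $\chi(\bar\lambda^d)=1$ for every
  $\bar\lambda$ occurring in $H$. Characters separate the points of
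  $V^k/\Lambda$, so $\bar\lambda$ belongs to
  $\Lambda'=\{\bar\lambda\in V^k\mid\bar\lambda^d\in\Lambda\}$.

  The $d$-th power map embeds $\Lambda'$ in $\Lambda$. So
  $\Omega[\bar t\,][\Lambda']$ is a Laurent polynomial ring in finitely many
  variables, which contains $W$ and $H$. The highest and the lowest exponent
  of each variable are additive under products. The equation $GH^d=F$
  therefore confines $H$ to the span of a finite set of monomials that depends
  only on $W$ and $d$.
\end{proof}

\subsection{Several exponents at once}
\label{sec:several}

We next show that solvability can be checked one variable at a time. The
reason is that solvability in a fixed space $U$ is a closed condition.

\begin{lemma}
  \label{lem:closed}
  Let $W$ and $U\neq0$ be finite-dimensional subspaces of $\Exp_k$. There is a
  finite system of polynomial equations on $W\times W$, with coefficients in
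  $\Omega$, with the following property. For every algebraically closed field
  $L\supseteq\Omega$, a pair $(F,G)\in(W\otimes L)^2$ satisfies the system if
  and only if $G=0$ or $GH^d=F$ for some $H\in U\otimes L$.
\end{lemma}

\begin{proof}
  Consider $GH^d=\tau^dF$, with unknown $(\tau,H)\in L\times(U\otimes L)$. In
  coordinates this is a finite system of equations, homogeneous of degree $d$
  in $(\tau,H)$, whose coefficients are linear in $(F,G)$. By the main theorem
  of elimination theory, it has a non-zero solution exactly when $(F,G)$
  satisfies a finite system of polynomial equations, which does not depend on
  $L$. If $G=0$, there is a non-zero solution with $\tau=0$. If $G\neq0$, a
  non-zero solution has $\tau\neq0$, because $\Exp_k\otimes L$ is an integral
  domain, and we can rescale it to $\tau=1$.
\end{proof}

A \emph{line} in $\N^k$ is obtained by fixing all the coordinates but one.

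\begin{lemma}
  \label{lem:separate}
  Let $F,G\in\Exp_k$. If the restriction of $(F,G)$ to every line is solvable,
  then $(F,G)$ is solvable.
\end{lemma}

\begin{proof}
  We use induction on $k$, the cases $k\leq1$ being immediate. Let $k\geq2$
  and $G\neq0$. Choose finite-dimensional spaces $W\subseteq\Exp_{k-1}$ and
  $W'\subseteq\Exp_1$ with $F,G\in W\otimes W'$, and let $U$ and $U'$ be given
  by Lemma~\ref{lem:uniform}. Let $L$ and $L'$ be algebraic closures of the
  fraction fields of $\Exp_{k-1}$ and $\Exp_1$, respectively.

  For each $n\in\N$ the pair $(F(-,n),G(-,n))$ is solvable by induction, so it
  satisfies the equations of Lemma~\ref{lem:closed} for $W$ and $U$.
  Substituting $(F,G)\in(W\otimes\Exp_1)^2$ in these equations gives elements
  of $\Exp_1$ that vanish at every $n$, and hence are zero. So $GH^d=F$ for
  some $H\in U\otimes L'$. Fixing the first $k-1$ variables instead, the same
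  argument gives $H'\in L\otimes U'$ with $GH'^{\,d}=F$.

  In the integral domain $L\otimes L'$ we have $H^d=H'^{\,d}$, so $H=\zeta H'$
  for a root of unity $\zeta$. Therefore
  $H\in(U\otimes L')\cap(L\otimes U')=U\otimes U'\subseteq\Exp_k$.
\end{proof}

For the rest of the section, assume the second condition of
Theorem~\ref{thm:transfer}. Write $f(w)=x_wy_f$ and $g(w)=x_wy_g$, and take
the control $(Q,q_0,\delta)$ of Lemma~\ref{lem:components}. Let $O_q$ be the
coordinate ring of $X_q$. For each word $v$ it contains the linear functions
\[
f_{q,v}(x)=x\mu(v)y_f\qquad\text{and}\qquad g_{q,v}(x)=x\mu(v)y_g\,.
\]

\begin{lemma}
  \label{lem:finite-dim}
  For each $q$ there are an algebraically closed field $L_q\supseteq O_q$ and
  a finite-dimensional $\Omega$-subspace $U_q\subseteq L_q$ such that, for all
  $v$ with $g_{q,v}\neq0$, every $d$-th root of $f_{q,v}/g_{q,v}$ in $L_q$
  lies in $U_q$.
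\end{lemma}

\begin{proof}
  Call a pumping family \emph{plain} if the entries of
  $\bar n\mapsto\mu(w(\bar n))$ belong to $\Exp_k$. Let $v$ be a word, and
  choose $N\geq1$ so that the $N$-th powers of the non-zero eigenvalues of
  $\mu(v)$ lie in $V$. By the Jordan form, for $j\geq D$ the entries of
  $n\mapsto\mu(v)^{j+Nn}$ belong to $\Exp_1$. Hence every pumping family is a
  finite union of plain ones.

  For a plain family, the polynomials that vanish on all the vectors
  $x_{w(\bar n)}$ form the kernel of a homomorphism to the integral domain
  $\Exp_k$. The closure of these vectors is thus irreducible. By
  Theorem~\ref{thm:density}, $X$ is a finite union of such closures, so $X_q$
  is one of them. The corresponding family $w(\bar n)$ gives an embedding
  $O_q\subseteq\Exp_k$. Let $L_q$ be an algebraic closure of the fraction
  field of $\Exp_k$. Let $W$ be the span of the $D$ coordinate functions of
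  $X_q$, and let $U_q$ be the space given for $W$ by Lemma~\ref{lem:uniform}.

  For every $v$, the elements $f_{q,v}$ and $g_{q,v}$ belong to $W$. They are
  the functions $\bar n\mapsto f(w(\bar n)v)$ and
  $\bar n\mapsto g(w(\bar n)v)$. Along a line, the words $w(\bar n)v$ have the
  form $uv_i^nu'$. By our assumption and Lemmas~\ref{lem:line}
  and~\ref{lem:separate}, the pair $(f_{q,v},g_{q,v})$ is solvable. If
  $g_{q,v}\neq0$, one $d$-th root of $f_{q,v}/g_{q,v}$ therefore lies in
  $U_q$. The others are its multiples by roots of unity.
\end{proof}

\subsection{An automaton in fields and places}
\label{sec:places}

A transition $X_q\to X_{\delta(q,a)}$ need not have a dense image, so it need
not induce a homomorphism of function fields. It does induce a place. We use
Chevalley's extension theorem~\cite[5.19 and 5.21]{AM69}: a homomorphism from
a subring of a field $L$ to an algebraically closed field extends to a
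valuation ring of $L$, with the maximal ideal of that ring as its kernel. Such
an extension is called a \emph{place}. When the original homomorphism is one
of $\Omega$-algebras, the place is an arrow of $\Par$ over $\Omega$.

We define a contravariant $\Par$-automaton over the control $(Q,q_0,\delta)$,
with $\autA(\objIn)=\autA(\objOut)=\Omega$ and $\autA(q)=L_q$.
\begin{itemize}
\item The edge labelled $a$ from $q$ to $q'=\delta(q,a)$ is sent to a place
  from $L_{q'}$ to $L_q$ that extends the homomorphism $O_{q'}\to O_q$ induced
  by $x\mapsto x\mu(a)$.
\item The edge $\triangleright$ is sent to a place from $L_{q_0}$ to $\Omega$
  that extends the evaluation of $O_{q_0}$ at $x_\varepsilon$.
\item The edge $\triangleleft$ at $q$ is sent to the linear map that takes $1$
  to a chosen $d$-th root of $f_{q,\varepsilon}/g_{q,\varepsilon}$ if
  $g_{q,\varepsilon}\neq0$, and to $0$ otherwise.
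\end{itemize}

\begin{lemma}
  \label{lem:run}
  For $w\in\supp g$, the computation of $w$ in $\autA$ is defined, the vectors
  that it meets at a vertex $q$ lie in $U_q$, and its value is a $d$-th root
  of $f(w)/g(w)$.
\end{lemma}

\begin{proof}
  Let $w=a_1\cdots a_\ell$ have the path $q_0,\dots,q_\ell$. Write $f_i$ and
  $g_i$ for $f_{q_i,v}$ and $g_{q_i,v}$, where $v=a_{i+1}\cdots a_\ell$. At
  the point $x_{a_1\cdots a_i}$ of $X_{q_i}$ the function $g_i$ takes the
  value $g(w)$, so $g_i\neq0$.

  We show by descending induction that the vector $\varphi_i$ computed at
  position $i$ is defined and satisfies $\varphi_i^d=f_i/g_i$. This holds for
  $i=\ell$ by the choice of $\autA(\triangleleft)$. The place of the $i$-th
  edge sends $f_i$ to $f_{i-1}$, and $g_i$ to $g_{i-1}\neq0$. So $g_i$ is a
  unit of its valuation ring, and this ring contains $f_i/g_i$. Valuation
  rings are integrally closed, so it contains $\varphi_i$ too. The image
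  $\varphi_{i-1}$ of $\varphi_i$ satisfies
  $\varphi_{i-1}^d=f_{i-1}/g_{i-1}$.

  In the same way, $\autA(\triangleright)$ is defined on $\varphi_0$ and sends
  it to a $d$-th root of $f(w)/g(w)$. Finally, $\varphi_i\in U_{q_i}$ by
  Lemma~\ref{lem:finite-dim}.
\end{proof}

Lemma~\ref{lem:completion}, applied with $S=\supp g$, now gives a rational
$d$-th root of $f/g$. Theorem~\ref{thm:transfer} is proved.

\section{Pisot's conjectures}
\label{sec:pisot}

\subsection{Statement}

The two results that we import are the following. In both, $K$ is a field of
characteristic zero and $F,G$ are linear recurrence sequences over $K$.
\begin{itemize}
\item \emph{Quotient theorem}~\cite{vdP88,Rumely88}. If the values
  $F(n)/G(n)$, for $G(n)\neq0$, lie in a finitely generated subring of $K$,
  then some linear recurrence sequence agrees with $F/G$ on $\supp G$.
\item \emph{Root theorem} (\cite{Zannier00}, with the reduction to number
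  fields of~\cite{RvdP87}). If $K$ is finitely generated and each $F(n)$ is a
  $d$-th power in $K$, then $F=H^d$ for a linear recurrence sequence $H$ over
  the algebraic closure of $K$.
\end{itemize}

\begin{theorem}[Pisot's conjectures in non-commuting variables]
  \label{thm:pisot}
  Let $K$ be a field of characteristic zero, let $f$ and $g$ be $K$-rational
  series over a finite alphabet, and let $d\geq1$.
  \begin{enumerate}
  \item If the values $f(w)/g(w)$, for $w\in\supp g$, lie in a finitely
    generated subring of $K$, then some $K$-rational series agrees with $f/g$
    on $\supp g$.
  \item If $K$ is finitely generated and each $f(w)$ is a $d$-th power in $K$,
    then $f=h^d$ for a $K$-rational series $h$.
  \item If $K=\Q$ and $f(w)/g(w)$ is the $d$-th power of an integer for each
    $w\in\supp g$, then $f/g$ has a $\Z$-rational $d$-th root.
  \end{enumerate}
\end{theorem}

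Let $\Omega$ be the algebraic closure of $K$. In each case we first check the
second condition of Theorem~\ref{thm:transfer}. In the first case it is the
quotient theorem, with $d=1$. In the second it is the root theorem, with
$g=1$. In the third, let $F$ and $G$ be the two sequences along $uv^nu'$. The
quotient theorem gives a recurrence $R$ that agrees with $F/G$ on $\supp G$.
This support is ultimately periodic by the Skolem--Mahler--Lech
theorem~\cite{BR11}. So $R\cdot1_{\supp G}$ is a recurrence made of $d$-th
powers of integers, and the root theorem applies to it.

In all three cases we thus have an $\Omega$-rational solution. It remains to
bring its weights back to $K$, and in the third case to $\Z$.

\subsection{Back to the ground field}

\begin{lemma}
  \label{lem:descent}
  Let $f$ and $g$ be $K$-rational, with $f(w)/g(w)$ a $d$-th power in $K$ for
  each $w\in\supp g$. If $f/g$ has an $\Omega$-rational $d$-th root $h$, then
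  it has a $K$-rational one.
\end{lemma}

\begin{proof}
  The weights of an automaton for $h$ lie in a finite Galois extension $K'$ of
  $K$. For $\sigma\in\mathrm{Gal}(K'/K)$, the conjugate series $h^\sigma$ is
  also a rational $d$-th root of $f/g$. Hence
  \[
  g\cdot\prod_{\zeta^d=1}(h^\sigma-\zeta h)=0\,.
  \]
  Apply Corollary~\ref{cor:partition} to $g$ and all the $h^\sigma$, and
  consider a class $C$. If $gh$ vanishes on $C$, put $c_C=0$. Otherwise choose
  $w_0\in C$ with $g(w_0)h(w_0)\neq0$, choose $z\in K$ with $z^d=h(w_0)^d$,
  and put $c_C=z/h(w_0)$. In this case $c_C^d=1$, and for each $\sigma$ there
  is $\zeta_\sigma$ with $h^\sigma=\zeta_\sigma h$ on $C$. Then
  $\sigma(c_C)=c_C/\zeta_\sigma$, so the values of $c_Ch$ on $C$ are fixed by
  every $\sigma$.

  The series $h'=\sum_Cc_C1_Ch$ is rational, takes its values in $K$, and
  satisfies $gh'^{\,d}=gh^d$.
\end{proof}

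This proves the first two parts of Theorem~\ref{thm:pisot}. In the third part
we now have a $\Q$-rational root, and its values on $\supp g$ are integers.

\subsection{Back to the integers}

Outside $\supp g$ the root may have unbounded denominators, and $\supp g$ need
not be regular. We shall find a regular language that contains $\supp g$ and
on which the denominators are bounded. For this we use a control that looks in
both directions, as a bimachine does.

\begin{lemma}
  \label{lem:integers}
  Let $g$ and $h$ be $\Q$-rational, with $h(w)\in\Z$ for all $w\in\supp g$.
  Then some $\Z$-rational series agrees with $h$ on $\supp g$.
\end{lemma}

\begin{proof}
  Write $g(w)=x_wy_g$ and $h(w)=x_wy_h$, and put
  $y_v=(\mu(v)y_g,\mu(v)y_h)$. Apply Lemma~\ref{lem:components} over
  $\overline\Q$ to the vectors $x_u$, and also, reading from right to left, to
  the vectors $y_v$. We get components $X_i$ and $Y_j$, initial states $i_0$
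  and $j_0$, and transition functions $\delta$ and $\delta'$. Put
  \[
  S_i=\{u\mid x_u\in X_i\}\qquad\text{and}\qquad T_j=\{v\mid y_v\in Y_j\}\,.
  \]
  Then $S_ia\subseteq S_{\delta(i,a)}$ and $aT_j\subseteq T_{\delta'(a,j)}$.
  Our control has the pairs $(i,j)$ as vertices, and an edge labelled $a$ from
  $(i,\delta'(a,j))$ to $(\delta(i,a),j)$. The vertices $(i_0,j)$ are initial
  and the vertices $(i,j_0)$ are final.

  We imitate the minimal automaton over this control. For $p=(i,j)$, let $E_p$
  be the $\Q$-span of the functions $h_u\colon T_j\to\Q$, $v\mapsto h(uv)$,
  for $u\in S_i$. It has finite dimension. An edge labelled $a$ acts by
  $\varphi\mapsto\varphi(a\,-)$, which sends $h_u$ to $h_{ua}$. The initial
  vectors are the $h_\varepsilon$, and the final maps are evaluation at
  $\varepsilon$. This automaton computes $h$. Let $\Lambda_p$ be the subgroup
  of $E_p$ generated by a fixed basis, and write $m_\pi$ for the linear map of
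  a path $\pi$.

  A path labelled $z$ from $p=(i,j)$ to $p'=(i',j')$ is \emph{live} if the
  function $\gamma_z(u,v)=g(uzv)$ is not identically zero on
  $S_i\times T_{j'}$. We claim that there is $N\geq1$ such that
  \begin{equation}
    \label{eq:bounded}
    m_\pi(\Lambda_p)\subseteq\tfrac1N\Lambda_{p'}
  \end{equation}
  for all $p,p'$ and all live paths $\pi$ from $p$ to $p'$.

  Fix $p$ and $p'$. To a linear map $m\colon E_p\to E_{p'}$ associate the
  function $\beta_m(u,v)=m(h_u)(v)$ on $S_i\times T_{j'}$. The map
  $m\mapsto\beta_m$ is linear and injective. Both $\beta_m$ and $\gamma_z$ are
  given by bilinear forms in $(x_u,y_v)$. The pairs $(x_u,y_v)$ are dense in
  the irreducible set $X_i\times Y_{j'}$, so $\beta_m\gamma_z=0$ implies that
  one of the two factors is zero. All the products $\beta_m\gamma_z$ lie in
  one finite-dimensional space of functions. Choose a finite set
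  $\Pi\subseteq S_i\times T_{j'}$ such that restriction to $\Pi$ is injective
  on that space.

  Let $\pi$ be live with label $z$, and let $\Pi_z$ be the set of points of
  $\Pi$ where $\gamma_z\neq0$. If $\beta_m$ vanishes on $\Pi_z$, then
  $\beta_m\gamma_z=0$, so $m=0$. Hence
  $\{m\mid\beta_m(\Pi_z)\subseteq\Z\}$ embeds in $\Z^{\Pi_z}$, and is a
  finitely generated group. It contains $m_\pi$, because
  $\beta_{m_\pi}(u,v)=h(uzv)$. There are finitely many choices for $p$, $p'$
  and $\Pi_z$, and the claim follows.

  Let $L$ be the set of words $w$ such that every subpath of the path of $w$
  satisfies~\eqref{eq:bounded}. If $g(w)\neq0$ all these subpaths are live, so
  $\supp g\subseteq L$. The language $L$ is regular. Indeed, along a path with
  vertices $p_0,\dots,p_\ell$ and edges $e_1,\dots,e_\ell$, put
  \[
  \Gamma_0=\Lambda_{p_0}\qquad\text{and}\qquad
  \Gamma_k=m_{e_k}(\Gamma_{k-1})+\Lambda_{p_k}\,.
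  \]
  All subpaths satisfy~\eqref{eq:bounded} exactly when
  $\Gamma_k\subseteq\frac1N\Lambda_{p_k}$ for all $k$. There are finitely many
  groups between $\Lambda_p$ and $\frac1N\Lambda_p$, so a finite automaton can
  guess the path and maintain $\Gamma_k$.

  By~\eqref{eq:bounded} for the whole path, there is $N'\geq1$ such that the
  series $h_1=N'1_Lh$ has integer values. It is therefore $\Z$-rational.
  Reducing its automaton modulo $N'$ shows that
  $L'=\{w\mid N'\text{ divides }h_1(w)\}$ is regular. The series
  $1_{L'}1_Lh$ is rational, has integer values, and agrees with $h$ on
  $\supp g$.
\end{proof}

This settles the third part of Theorem~\ref{thm:pisot}.

\subsection{Decision problems}

\begin{corollary}
  \label{cor:decide}
  The following problems are decidable. When the answer is positive, an
  automaton for the quotient or the root can be computed.
  \begin{enumerate}
  \item Given $\Z$-rational $f$ and $g$, does $g(w)$ divide $f(w)$ for all
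    $w$?
  \item Given a $\Z$-rational $f$ and $d\geq1$, is $f(w)$ a $d$-th power for
    all $w$?
  \item Given $\Q$-rational $f$ and $g$, does $f/g$ agree on $\supp g$ with a
    $\Q$-rational series?
  \end{enumerate}
\end{corollary}

\begin{proof}
  In each case we run two searches in parallel. For the first two problems,
  one search looks for a word that is a counterexample. The other looks for a
  $\Z$-weighted automaton $h$ with $f=gh$, respectively $f=h^d$. By
  Theorem~\ref{thm:pisot}(3) one of them succeeds. Note that in the first
  problem, divisibility forces $f$ to vanish wherever $g$ does.

  For the third problem, one search looks for a $\Q$-weighted automaton $h$
  with $g(f-gh)=0$. The other looks for words $u,v,u'$ that violate the second
  condition of Theorem~\ref{thm:transfer} for $d=1$. By that theorem and
  Lemma~\ref{lem:descent}, one of them succeeds.

  It remains to test this condition for two given recurrences $F$ and $G$. The
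  multiplicative relations between their non-zero characteristic roots are
  computable~\cite{Masser88}. Let $N$ be the order of the torsion subgroup of
  the group that these roots generate. The $N$-th powers in this group form a
  free abelian group $\Lambda$, and we choose $V\supseteq\Lambda$. Let $n_0$
  exceed the orders of both recurrences. For $n_0\leq j<n_0+N$, the sequences
  $F_j(n)=F(j+Nn)$ and $G_j(n)=G(j+Nn)$ are explicit elements of the Laurent
  polynomial ring $\Omega[t][\Lambda]$. If $F/G$ extends to a recurrence, then
  for each $j$ either $G_j=0$ or $G_j$ divides $F_j$ in this ring, by
  Lemma~\ref{lem:line} and the proof of Lemma~\ref{lem:uniform}. Conversely,
  such quotients can be interleaved into a recurrence, whose first $n_0$ terms
  may be chosen freely. Divisibility of Laurent polynomials over
  $\overline\Q$ is decidable.
\end{proof}

\begin{remark}
  Dando and Lombardy~\cite{DL18} show that the behaviour of a valid two-way
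  $\Q$-automaton is, effectively, a pointwise quotient of two rational series.
  It is therefore decidable whether a valid two-way $\Q$-automaton is
  equivalent to a one-way automaton. By Theorem~\ref{thm:pisot}, it always is
  when its values are integers.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We have shown that the Hadamard quotient theorem and Pisot's root theorem hold
for weighted automata over every finite alphabet. We
solve the equation in a category of fields, and then recover a finite
automaton from the part of the solution that is actually used. Several
questions remain. Our decision procedures are pairs of searches, and give no
complexity bound. We have used characteristic zero throughout. Finally,
Lemma~\ref{lem:finite-dim} relies on the roots of $gT^d-f$ being proportional
to each other, so that a bound for one of them is a bound for all. We do not
know whether the theorem of Ferretti and Zannier~\cite{FZ07} on arbitrary
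monic equations also extends to several letters.

\end{document}
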